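\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand\BntB{\{0,1\}^n\rightarrow\{0,1\}}
\newcommand\sen{\mathsf{s}}
\newcommand\bs{\mathsf{bs}}
\newcommand\alt{\mathsf{alt}}
\newcommand\dt{\mathsf{DT}}
\newcommand\dcc{\mathsf{CC}}
\newcommand\rank{\mathsf{rank}}
\newcommand\mono{\mathtt{mono}}
\newcommand\fcand{f\circ\wedge}
\newcommand\fcxor{f\circ\oplus}

\begin{document}
\title{\bf A short proof of the Sensitivity Conjecture\\ for functions with small alternating numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Zhang proved that every Boolean function satisfies $\bs(f)=O(\alt(f)^2\cdot\sen(f))$, where $\bs$ is the block sensitivity, $\sen$ the sensitivity and $\alt$ the alternating number. We give a one-page, self-contained proof of the stronger bound $\bs(f)\le 2\,\alt(f)\cdot\sen(f)$, in which the dependence on the alternating number is of the optimal order. The lemma behind the proof also recovers their log-rank bound for XOR functions, and improves their bound for AND functions of rank $r$ from $O(\log^{\alt(f)+1}r)$ to $O(\alt(f)\log^2 r)$.
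\end{abstract}

\section{Introduction}

Most of the standard complexity measures of a Boolean function are within a polynomial of one another \cite{BdW02}. Whether sensitivity is one of them was the Sensitivity Conjecture of Nisan and Szegedy \cite{NS94}. Huang \cite{Hua19} settled it, and his theorem gives $\bs(f)=O(\sen(f)^4)$. For monotone functions much more is true, namely $\bs(f)=\sen(f)$ \cite{Nis91}.

In communication complexity, the Log-rank Conjecture of Lov\'asz and Saks \cite{LS88} predicts that the deterministic cost $\dcc(F)$ of a two-party function is at most polylogarithmic in the rank of its matrix $M_F$. Here too monotonicity helps: the conjecture holds for the AND function $f(x\wedge y)$ and the XOR function $f(x\oplus y)$ whenever $f$ is monotone \cite{LS93,MO10}.

The alternating number $\alt(f)$, which goes back to Markov \cite{Mar58}, counts how often $f$ can change its value along an increasing chain of inputs. It is at most $1$ for monotone functions. Lin and Zhang \cite{LZ17} extended the three results on monotone functions above to functions with small alternating number. Their main theorem is the inequality $\bs(f)=O(\alt(f)^2\cdot\sen(f))$, which is linear in $\sen(f)$ and so is not subsumed by Huang's bound.

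\medskip
The purpose of this paper is to give a simpler proof of that theorem. The simplification also removes one factor of $\alt(f)$.

\begin{Thm}\label{thm:sen}
Every $f:\BntB$ satisfies
\[\bs(f)\le 2\cdot\alt(f)\cdot\sen(f).\]
\end{Thm}

The dependence on $\alt(f)$ cannot be made sublinear. As Dinesh and Sarma \cite{DS18} observed, Rubinstein's function \cite{Rub95} on $m^2$ variables has $\alt(f)=2m$, $\sen(f)\le m$ and $\bs(f)\ge m^2/2$.

The proof is an induction on $\alt(f)$ with a single reduction: for some $k\ge1$, we can fix at most $k\cdot\sen(f)$ variables so that the alternating number drops by at least $k$, while at most two sensitive blocks are lost per fixed variable. The proof occupies Section~\ref{sec:sen} and uses no outside result.

The same lemma gives the other two theorems of \cite{LZ17}, the first as stated there and the second in a stronger form.

\begin{Thm}[\cite{LZ17}]\label{thm:xor}
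Every nonconstant $f:\BntB$ satisfies
\[\dcc(\fcxor)\le 2\cdot\alt(f)\cdot\log^2\rank(M_{\fcxor}).\]
\end{Thm}

\begin{Thm}\label{thm:and}
Every nonconstant $f:\BntB$ satisfies
\[\dcc(\fcand)=O\big(\alt(f)\cdot\log^2(1+\rank(M_{\fcand}))\big).\]
\end{Thm}

For rank $r$, the bound of \cite{LZ17} is $O(\log^{\alt(f)+1}r)$, which confirms the Log-rank Conjecture for $\fcand$ when $\alt(f)$ is constant. Theorem~\ref{thm:and} confirms it whenever $\alt(f)$ is polylogarithmic in $r$.

\paragraph{Related work}
Our proof of Theorem~\ref{thm:sen} owes several ideas to \cite{LZ17}. Lemma~\ref{lem:reach} is a form of their argument that bounds certificates by repeatedly fixing min terms or max terms. The division into two cases is theirs, as is the idea of flipping part of one block and averaging over the choice of block. In their proof, one averaging may lose about $\alt(f)\sen(f)/2$ blocks and is followed by fixing a single term. This leads to the quadratic bound, and to a recursion that depends on the parity of $\alt(f)$. What is new here is to fix a whole chain of terms at once, from whichever end of the cube has the larger chains, so that the chain pays for all the blocks that are lost. Minimal blocks, the parity distinction and the monotone base case then become unnecessary.

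The alternating number has since been studied in \cite{DS18,DS19,CPS22}, and Pednekar and Podder \cite{PP26} adapted the argument of \cite{LZ17} to approximate nondeterministic degree. We know of no earlier improvement of the quadratic bound. For arbitrary AND functions of rank $r$, Knop, Lovett, McGuire and Yuan \cite{KLMY21} proved $\dcc(\fcand)=O(\log^5r\cdot\log n)$. Unlike that bound, Theorem~\ref{thm:and} does not involve $n$.

\section{Preliminaries}

\paragraph{Boolean functions}
We identify an input in $\{0,1\}^n$ with a subset of $[n]=\{1,\dots,n\}$. We write $\bar x=[n]\setminus x$ and $[d,u]=\{z:d\subseteq z\subseteq u\}$, and $x^B$ for the symmetric difference of $x$ and $B$. Logarithms are to base $2$.

A set $B$ is a \emph{sensitive block} of $x$ if $f(x^B)\ne f(x)$. The \emph{block sensitivity} $\bs(f)$ is the largest number of pairwise disjoint sensitive blocks of one input. The \emph{sensitivity} $\sen(f)$ is defined in the same way with blocks of size one. The \emph{alternating number} $\alt(f)$ is the largest number of changes in the sequence $f(x_0),\dots,f(x_m)$ over all chains $x_0\subseteq\dots\subseteq x_m$.

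None of these three measures increases when variables are fixed. We write $f_d$ for the subfunction obtained by fixing the variables in $d$ to $1$, that is, the restriction of $f$ to $[d,[n]]$. The \emph{reflection} $f^*(z)=f(\bar z)$ has the same three measures as $f$. The sensitive blocks of $\bar x$ for $f^*$ are those of $x$ for $f$.

\begin{Def}
A \emph{step} of $f$ goes from a set $d$ to a set $e\supsetneq d$ such that $f(e)\ne f(d)$, but $f(z)=f(d)$ for every other $z\in[d,e]$. A set is \emph{reachable} if it can be reached from $\emptyset$ by zero or more steps.
\end{Def}

In the language of \cite{LZ17}, there is a step from $d$ to $e$ when $e\setminus d$ is a min term of $f_d$.

\paragraph{Communication complexity}
This paragraph is needed only in Section~\ref{sec:logrank}. Alice holds $x$ and Bob holds $y$. The number of bits they must exchange in the worst case to compute $F(x,y)$ deterministically is $\dcc(F)$, and $M_F$ is the real matrix $[F(x,y)]_{x,y}$. We write $\fcand$ for $f(x\wedge y)$ and $\fcxor$ for $f(x\oplus y)$.

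Let $\dt(f)$ be the least depth of a decision tree for $f$. A query can be simulated with two bits, so $\dcc(\fcxor)\le2\dt(f)$. Let $\mono(f)$ be the number of monomials in the real multilinear polynomial that agrees with $f$ on $\{0,1\}^n$. This polynomial has integer coefficients, and $\deg_2(f)$ is the degree of its reduction modulo $2$. We use two standard facts.

\begin{Fact}[\cite{BC99}]\label{fact:xor}
For nonconstant $f:\BntB$, $\deg_2(f)\le\log\rank(M_{\fcxor})$.
\end{Fact}

\begin{Fact}[\cite{BdW01}]\label{fact:and}
For $f:\BntB$, $\mono(f)=\rank(M_{\fcand})$.
\end{Fact}

\section{The Sensitivity Conjecture}\label{sec:sen}

We first record what reachable sets are good for. Since $\emptyset$ is reachable, every input has a maximal reachable subset.

\begin{Lem}\label{lem:reach}
Let $f:\BntB$.
\begin{enumerate}
\item If $d$ is a maximal reachable subset of $y$, then $f$ is constant on $[d,y]$.
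\item If $d$ is reachable in $k$ steps, then $|d|\le k\cdot\sen(f)$ and $\alt(f_d)\le\alt(f)-k$.
\end{enumerate}
\end{Lem}

\begin{proof}
1. Otherwise there is a step from $d$ to a minimal $e\in[d,y]$ with $f(e)\ne f(d)$, contradicting the maximality of $d$.

2. The endpoint of a step is sensitive to each element that the step added, so a step adds at most $\sen(f)$ elements. The $k$ steps form a chain from $\emptyset$ to $d$ with $k$ changes of value, and this chain can be continued by any chain in $[d,[n]]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sen}]
We use induction on $a=\alt(f)$. For $a=0$ the function is constant and there is nothing to prove. Let $s=\sen(f)$ and $\ell=\bs(f)$, and fix an input $x$ with disjoint sensitive blocks $B_1,\dots,B_\ell$. It suffices to find a nonempty reachable set $d$ with
\begin{equation}\label{eq:goal}
\bs(f_d)\ge\ell-2|d|.
\end{equation}
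Indeed, such a set is reachable in $k\ge1$ steps, so Lemma~\ref{lem:reach} and the induction hypothesis give
\[\ell\le\bs(f_d)+2|d|\le2(a-k)s+2ks=2as.\]
We are free to \emph{reflect}, that is, to replace $(f,x)$ by $(f^*,\bar x)$.

\medskip\noindent
{\bf Case 1:} $f$ is nonconstant on $[\emptyset,x]$ or on $[x,[n]]$. After reflecting if necessary, it is nonconstant on $[\emptyset,x]$. Let $d$ be a maximal reachable subset of $x$. It is nonempty by Lemma~\ref{lem:reach}. At most $|d|$ blocks meet $d$, and the others are sensitive blocks of $x$ for $f_d$. Hence $\bs(f_d)\ge\ell-|d|$.

\medskip\noindent
{\bf Case 2:} $f$ is constant, say $0$, on $[\emptyset,x]$ and on $[x,[n]]$. Put $y_i=x^{B_i}$, so that $f(y_i)=1$. Let $d_i$ be a maximal reachable subset of $y_i$ for $f$, and let $c_i$ be a maximal reachable subset of $\bar y_i$ for $f^*$. By Lemma~\ref{lem:reach},
\begin{equation}\label{eq:ones}
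f=1\quad\text{on }[d_i,y_i]\text{ and on }[y_i,\bar c_i].
\end{equation}
In particular $d_i\ne\emptyset$, and likewise $c_i\ne\emptyset$. Reflecting exchanges the $d_i$ with the $c_i$, so we may assume that $\sum_i|c_i|\le\sum_i|d_i|$.

Call a pair $(i,j)\in[\ell]^2$ \emph{bad} if $d_i$ meets $B_j$ or $c_j$ meets $B_i$. The blocks are disjoint, so the number of bad pairs is at most
\[\sum_i|d_i|+\sum_j|c_j|\le\sum_i2|d_i|.\]
We can therefore fix an $i$ for which at most $2|d_i|$ of the pairs $(i,j)$ are bad.

Consider the input $w=x\cup B_i$. It contains $x$, so $f(w)=0$. It contains $y_i\supseteq d_i$, so it lies in the domain of $f_{d_i}$. Suppose that $(i,j)$ is not bad. Since $B_i$ avoids $c_j$, we have $y_j\cup B_i\in[y_j,\bar c_j]$, and so $f(y_j\cup B_i)=1$ by \eqref{eq:ones}. This input differs from $w$ only inside $B_j$, and $B_j$ avoids $d_i$. Thus $B_j$ contains a sensitive block of $w$ for $f_{d_i}$. There are at least $\ell-2|d_i|$ such $j$, which proves \eqref{eq:goal} for $d=d_i$.
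\end{proof}

\paragraph{Explicit constants}
Lin and Zhang state their bound explicitly as $C_ts$ for $a=2t$ and $(C_t+1)s$ for $a=2t+1$, where $C_t=t(t+5)/2$. For a few small values of $a$ this is less than $2as$, but the proof above covers these values too. We claim that it gives
\[\ell\le(2a-1)s\quad\text{for }a\ge1,\qquad\qquad\ell\le(2a-2)s\quad\text{for odd }a\ge3.\]
If $f_d$ is constant, then we are in Case 1, because in Case 2 we have $f(d)\ne f([n])$. So $\ell\le|d|\le as$, which implies both bounds. If $f_d$ is nonconstant, induction gives $\bs(f_d)\le(2(a-k)-1)s$, and the first bound follows from \eqref{eq:goal}. If moreover $a$ is odd, then $f(\emptyset)\ne f([n])$, so we are again in Case 1 and $\ell\le(2(a-k)-1)s+ks\le(2a-2)s$. Since $4t-1\le C_t$ for all integers $t\ge1$, these bounds are at least as good as those of \cite{LZ17} for every $a$.

\section{The Log-rank Conjecture}\label{sec:logrank}

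Both communication bounds follow from Lemma~\ref{lem:reach} and the fact that a step is a monomial. Suppose there is a step from $d$ to $e$. For $z\in[d,e]$ we have $f(z)=f(d)\pm\prod_{i\in e\setminus d}z_i$, so the monomial $e\setminus d$ has coefficient $\pm1$ in $f_d$. Fixing variables increases neither $\deg_2$ nor $\mono$. Therefore
\begin{equation}\label{eq:step}
\text{a step adds at most $\deg_2(f)$ elements, and at most $\mono(f)$ steps start at any one set.}
\end{equation}
By Lemma~\ref{lem:reach}, a reachable set is reached in at most $a=\alt(f)$ steps.

We begin with XOR functions. The argument is that of \cite{LZ17}, with the degree reduction of \cite{TWXZ13} written out.

\begin{proof}[Proof of Theorem~\ref{thm:xor}]
Let $D=\deg_2(f)\ge1$, and let $d$ be a maximal reachable subset of $[n]$. Then $f_d$ is constant by Lemma~\ref{lem:reach}, and $|d|\le aD$ by \eqref{eq:step}. Modulo $2$, every monomial of $f$ of degree $D$ meets $d$, since otherwise it would survive in $f_d$. Querying the variables in $d$ therefore lowers the degree, whatever the answers are, and does not raise the alternating number. After at most $D$ such rounds the function is constant. Hence $\dcc(\fcxor)\le2\dt(f)\le2aD^2$, and Fact~\ref{fact:xor} finishes the proof.
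\end{proof}

For AND functions, the reachable sets give a short ordered list of rectangles in which the first rectangle containing an input determines the output. Such lists are the rectangle overlays of \cite{PSS14}, which are known to yield large monochromatic rectangles \cite{IW10,PSS14}. We turn the list into a protocol directly, by the rank-halving method of \cite{LS93,NW95}.

\begin{proof}[Proof of Theorem~\ref{thm:and}]
Let $r=\rank(M_{\fcand})$. List the reachable sets as $d_1,\dots,d_L$ in order of nonincreasing size, so that $d_L=\emptyset$. By \eqref{eq:step} and Fact~\ref{fact:and},
\[L\le1+r+\dots+r^a\le(1+r)^a.\]
Let $R_t$ be the rectangle $\{(x,y):d_t\subseteq x,\ d_t\subseteq y\}$. If $R_t$ is the first rectangle that contains $(x,y)$, then $d_t$ is a maximal reachable subset of $x\cap y$. In that case $f(x\wedge y)=f(d_t)$ by Lemma~\ref{lem:reach}.

Suppose the players know that their input lies in a submatrix of rank at most $\rho$. Without communicating, they cut this submatrix into strips as follows. For $t=1,\dots,L$, let $N$ be the part that remains, which will be a submatrix disjoint from $R_1,\dots,R_{t-1}$. It meets $R_t$ in a rectangle $A\times B$, possibly empty, on which it is constant. Let $P$ and $Q$ be the coordinate projections onto the rows in $A$ and the columns in $B$. Frobenius' rank inequality gives
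\[\rank(PN)+\rank(NQ)\le\rank(N)+\rank(PNQ)\le\rho+1.\]
So either the rows in $A$ or the columns in $B$ form a strip of $N$ of rank at most $\lceil\rho/2\rceil$. Delete this strip, preferring rows if both qualify. What remains is disjoint from $R_t$. Since $R_L$ is the whole matrix, every entry is eventually deleted.

Alice now sends the time $t$ at which her row was deleted, or $L+1$ if it never was, and Bob does the same for his column. The smaller of the two numbers identifies the strip that contains their input. They have thus replaced $\rho$ by $\lceil\rho/2\rceil$ using $2\lceil\log(L+1)\rceil$ bits.

After $\lceil\log r\rceil$ rounds the rank is at most $1$. The $1$-entries then form a rectangle, and two more bits determine the output. In total,
\[\dcc(\fcand)\le2\lceil\log(L+1)\rceil\lceil\log r\rceil+2=O\big(a\log^2(1+r)\big).\qedhere\]
\end{proof}

\end{document}
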